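\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cP}{\mathcal P}
\newcommand{\cO}{\mathcal O}
\newcommand{\cC}{\mathcal C}
\newcommand{\va}{\vec a}
\newcommand{\vb}{\vec b}
\newcommand{\ve}{\vec e}
\newcommand{\vf}{\vec f}
\newcommand{\vr}{\vec r}
\newcommand{\pa}{\partial}
\newcommand{\ev}[1]{\langle #1\rangle}
\newcommand{\sA}{\mathsf A}
\newcommand{\sB}{\mathsf B}
\newcommand{\sa}{\mathsf a}
\newcommand{\sbb}{\mathsf b}
\newcommand{\scc}{\mathsf c}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\res}{res}

\begin{document}

\begin{center}
{\large\bf The Exact Poisson Bracket of the Wigner Distribution\\[1.5mm]
of the KP Hierarchy and Its Lattice Version}
\end{center}
\begin{center}
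Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Kemmoku attached a Wigner distribution to solutions of the KP hierarchy and
suggested that its expectation values carry a bracket of Moyal type. We
construct such a Poisson bracket on the dressing operators normalized at
$x=\infty$, show that the KP flows and linear symplectic covariance determine
it, and compute it in closed form for every pair of polynomial observables.
It is an ordered exponential of difference vector fields, or equivalently an
integral over convex polygons, and its first term is the Moyal bracket. No
polynomial change of variables removes the higher terms. The bracket has
finite rank exactly at the Calogero--Moser solutions. A sum over lattice
polygons gives the corresponding formula for the Ruijsenaars--Schneider
system, with the sine algebra as its linear part.
\end{abstract}

\section{Introduction}

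In phase space quantization an observable is a function of position and
momentum, a state is a distribution on the same plane, and the commutator
becomes the Moyal bracket \cite{wwm}. This bracket is nonlocal. With a plane
wave in one slot it acts as a finite difference operator, and the plane waves
themselves span the sine algebra \cite{ffz}.

The same algebra occurs repeatedly in the theory of the KP hierarchy. The Lax
equations can be written with the Moyal bracket \cite{ks}. The linear
functionals of the Lax operator represent the algebra of differential
operators in Watanabe's Hamiltonian structure \cite{wat}. The additional
symmetries give an action of the sine algebra on solutions \cite{os,lihe}.
Kemmoku \cite{kem} proposed to regard a KP solution itself as a state with a
Wigner distribution. He attached an expectation value $\tilde A$ to each
observable $A$ and wrote the KP flows as
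\begin{equation}
\frac{\pa\tilde A}{\pa t_r}=\{\tilde A,H_r\},
\label{kem}
\end{equation}
interpreting the right side as a Moyal bracket. In \cite{kem}, however, the
right side is defined by the left side. The bracket of two general expectation
values is not given, so the Jacobi identity and the precise relation to the
Moyal bracket are left open.

Work on the Calogero--Moser system bears on this question, because its
particles are the poles of rational KP solutions \cite{kri,wil}. The Poisson
brackets of its observables contain reordering terms \cite{ab}. They become
linear if the Moyal algebra is replaced by the much larger necklace Lie
algebra \cite{gin}. If one keeps a single generator for each monomial on the
plane, one obtains a nonlinear Poisson algebra, a classical limit of the
deformed double current algebra of $\mathfrak{gl}_1$ \cite{cos,go,ekr,grz}.
That algebra is known by generators and relations. Brackets with generators
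of degree at most three are explicit, and the others are constructed
recursively \cite[Section 2]{grz}. The situation is similar for its lattice
counterpart, the elliptic Hall algebra \cite{bs}, where the defining relations
give the commutator only for lattice triangles without interior points. We
know of no closed formula for the general bracket in either case, even in the
Poisson limit. This paper gives one for both Poisson algebras.

In Section 2 we set up an infinite-dimensional phase space of the KP hierarchy
on which the expectation values form a complete system of coordinates.

Section 3 is the main part. We show that (\ref{kem}) extends to a unique
covariant Poisson bracket and express it through Kemmoku's difference vector
fields (Theorem~\ref{main}). We then show that the corrections to the Moyal
bracket cannot be avoided (Theorem~\ref{nogo}) and determine all points of
finite rank (Theorem~\ref{rank}).

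Section 4 treats the sine algebra on $\Z^2$ at a finite value of the
deformation parameter (Theorem~\ref{lattice}). Section 5 summarizes the
results and their limits. The proofs are in four appendices.

\section{Wigner distribution of the KP hierarchy}

\subsection{Difference vector fields}

Fix a complex number $h\ne0$. For $\va,\vb\in\C^2$ put
$\va\times\vb=a_1b_2-a_2b_1$ and $e_{\va}=e^{a_1y+a_2z}$. The Moyal bracket on
$\C[y,z]$ is given by the Taylor coefficients of
\begin{equation}
\{e_{\va},e_{\vb}\}_{\rm M}=\omega(\va,\vb)\,e_{\va+\vb},\qquad
\omega(\va,\vb)=\frac2h\sinh\Bigl(\frac h2\,\va\times\vb\Bigr).
\end{equation}
The sine bracket of \cite{kem} corresponds to $h=2i\lambda$. The difference
Hamiltonian vector field introduced there is
$X^{\rm D}_A=-\{A,\,\cdot\,\}_{\rm M}$. Writing $X^{\rm D}_{\vf}$ when
$A=e_{\vf}$, we have
\begin{equation}
X^{\rm D}_{\vf}\,e_{\vr}=\omega(\vr,\vr+\vf)\,e_{\vr+\vf}.
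\label{xd}
\end{equation}

\subsection{Phase space and expectation values}

Let $D=h\pa_x$. Our phase space $\cP$ consists of all formal dressing
operators
\begin{equation}
W=1+\sum_{i,j\ge0}w_{ij}\,x^{-i-1}D^{-j-1},\qquad w_{ij}\in\C,
\end{equation}
and $\cO=\C[w_{ij}]$ is its ring of functions. With $L=WDW^{-1}$, the KP
hierarchy is
\begin{equation}
h\,\pa_rW=-(L^r)_-W,\qquad \pa_r=\pa/\pa t_r,
\label{sato}
\end{equation}
where $(\ )_-$ is the part of negative order. We include the trivial flow
$r=0$.

Let $R=\C\langle Y,Z\rangle$ be the free algebra, and define $E\in R$ by
\begin{equation}
[Z,Y]=h(1-E).
\label{E}
\end{equation}
A \emph{state} is a linear functional on $R$ such that
\begin{equation}
\ev{fEg}=\ev f\ev g\qquad(f,g\in R).
\label{state}
\end{equation}
We do not normalize $\ev1$. To a state we attach the operator
\begin{equation}
W=1-h\,\ev{(x+Y)^{-1}(D-Z)^{-1}},
\label{W}
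\end{equation}
where $Y,Z$ commute with $x,D$ and the inverses are expanded in $x^{-1}$ and
$D^{-1}$. For finite matrices this is Wilson's formula \cite{wil}. The
associated functionals on the free algebra were used by Berest and Chalykh
\cite{bc}.

For $A\in\C[y,z]$ let $\hat A\in R$ be its Weyl ordered, that is, fully
symmetrized, form. We define
\begin{equation}
\tilde A=\ev{\hat A},\qquad T_{ij}=\widetilde{y^iz^j},\qquad H_r=T_{0r},\qquad
\chi(\va)=\ev{e^{a_1Y+a_2Z}}=\sum_{i,j}T_{ij}\frac{a_1^ia_2^j}{i!\,j!}.
\end{equation}
The functional $A\mapsto\tilde A$ is the Wigner distribution, and $\chi$ is its
characteristic function.

\begin{lemma}\label{coord}
Formula (\ref{W}) is a bijection from states to $\cP$, and the $T_{ij}$ freely
generate $\cO$. The flow (\ref{sato}) is induced by the derivation
$\delta_rY=rZ^{r-1}$, $\delta_rZ=0$ of $R$.
\end{lemma}

Since $W=1-h(\pa_x\ln\tau)D^{-1}+\cdots$, where $\tau$ is the tau function, the
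lemma gives
\begin{equation}
\pa_x\ln\tau(x,t_2)=\sum_{n\ge0}(-1)^nx^{-n-1}\ev{(Y+2t_2Z)^n}.
\end{equation}
Thus the Wigner distribution is linear in the KP field. Its marginal along
the direction labelled by $t_2$ is read off from the field at time $t_2$.

Linear substitutions of $Y,Z$ with determinant one fix $E$. Hence $SL_2(\C)$
acts on $\cP$, transforming the argument of $\chi$ linearly.

Our $\tilde A$ differs from that of \cite{kem}, for the following reason.
Kemmoku integrates a bilinear form in the Baker--Akhiezer functions over $x$.
In operator language this is $\int dx\,\res_D(W\check AW^{-1})$, and for a
polynomial observable we may take $\check A$ to be the Weyl ordered operator
$A(-x,D)$. On $\cP$ the natural integral is the coefficient of $x^{-1}$. Since
$\Tr=\res_x\res_D$ is a trace, this expression vanishes identically. The
information is in the first moment:
\begin{equation}
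\Tr\,(x\,W\check AW^{-1})=-h^2\,\widetilde{\pa_zA}
+(\text{terms of degree}\ge2\text{ in the }T_{ij}).
\label{moment}
\end{equation}
For $A=z^{r+1}$ there are no higher terms. So $H_r$ is a multiple of the first
moment of the usual conserved density $\res_DL^{r+1}$.

\subsection{Rational solutions}

The Calogero--Moser space $\cC_N$ consists of $N\times N$ matrices $Y,Z$, a
column $v$ and a row $v^*$ satisfying (\ref{E}) with $E=vv^*$, taken modulo
$GL_N$. It is a smooth affine symplectic variety of dimension $2N$
\cite{kks,wil}. Its ring of functions is generated by $\tr f$ and $v^*fv$ for
$f\in R$. Brackets of traces are computed from
$\{Y_{ij},Z_{kl}\}=\delta_{il}\delta_{jk}$. The space $\cC_0$ is a point.

Each point of $\cC_N$ defines a state $\ev f=v^*fv$, and hence a rational KP
solution.

\begin{lemma}\label{dense}
On $\cC_N$ one has $\tilde A=\tr\hat A$. The restriction $\cO\to\C[\cC_N]$ is
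surjective. An element of $\cO$ that vanishes on every $\cC_N$ is zero.
\end{lemma}

Both lemmas are adaptations of standard facts. They are proved in Appendix A,
together with (\ref{moment}).

\section{Moyal bracket structure of the KP hierarchy}

Let $K_n$ be the set of $n$-tuples of pairs of positive numbers
$(\alpha_j,\beta_j)$ with
\begin{equation}
\sum_j\alpha_j=\sum_j\beta_j=1,\qquad
\beta_1/\alpha_1>\dots>\beta_n/\alpha_n .
\end{equation}
It carries the measure $d\mu=\prod_{j<n}d\alpha_j\,d\beta_j$, and $K_1$ is a
point of mass one. Put
\begin{equation}
\vf_j=\alpha_j\va+\beta_j\vb,\qquad \vr_j=-\vb+\vf_1+\dots+\vf_j .
\label{chain}
\end{equation}
For real independent $\va,\vb$, the points $\vr_0,\dots,\vr_n$ form a convex
polygonal line from $-\vb$ to $\va$ inside the triangle with vertices
$-\vb,0,\va$.

\begin{theorem}\label{main}
There is exactly one $SL_2(\C)$-invariant Poisson bracket on $\cO$ such that
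$\pa_r\tilde A=\{\tilde A,H_r\}$ for all $A\in\C[y,z]$ and all $r\ge0$. It is
given by
\begin{equation}
\{\chi(\va),\chi(\vb)\}=\sum_{n\ge1}\bigl(-h^2\,\va\times\vb\bigr)^{n-1}
\int_{K_n}d\mu\ \prod_{j=1}^n\omega(\vr_{j-1},\vr_j)\,\chi(\vf_j).
\label{bracket}
\end{equation}
Every restriction $\cO\to\C[\cC_N]$ is a Poisson map.
\end{theorem}

The proof is in Appendix B. By (\ref{xd}),
\begin{equation}
X^{\rm D}_{\vf_n}\cdots X^{\rm D}_{\vf_1}\,e_{-\vb}
=\Bigl(\prod_{j=1}^n\omega(\vr_{j-1},\vr_j)\Bigr)e_{\va}.
\end{equation}
Apart from the overall factor $-h^{-2}$, the series (\ref{bracket}) is
therefore the Dyson series from $e_{-\vb}$ to $e_{\va}$ of the difference
vector fields $-h^2\chi(\vf)X^{\rm D}_{\vf}$. The slope of $\vf$ plays the role
of time.

The term $n=1$ is $\omega(\va,\vb)\chi(\va+\vb)$, and the $n$th term is
divisible by $(\va\times\vb)^{2n-1}$. Hence
\begin{equation}
\{\tilde A,\tilde B\}=\widetilde{\{A,B\}_{\rm M}}+\sum_{n\ge2}Q_n(A,B),
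\end{equation}
where $Q_n$ is homogeneous of degree $n$ in the $T_{ij}$ and vanishes unless
$2n-1\le\min(\deg A,\deg B)$. In particular the flows $t_1$ and $t_2$ are
generated by the Moyal bracket alone.

As a check, take $\va=(a,0)$ and $\vb=(0,b)$. At order $a^3$ the term $n=2$ is
\[
-\frac{h^2}{2}a^3b^3\int_0^1\beta(1-\beta)^2\,
\chi(0,(1-\beta)b)\,\chi(0,\beta b)\,d\beta .
\]
Evaluating the beta integrals and symmetrizing gives
\begin{align}
\{T_{30},T_{0r}\}={}&3r\,T_{2,r-1}+\frac{h^2}4r(r-1)(r-2)\,T_{0,r-3}\notag\\
&-\frac{3h^2}2\sum_{k+l=r-3}(k+1)(l+1)\,T_{0k}T_{0l}.
\end{align}
This is the limit $\epsilon_1\to0$ of the nonlinear defining relation of the
algebra $\mathsf A^{(1)}$ in \cite{grz}, with $\epsilon_2=h$ and
$T_{ij}=\epsilon_1\mathsf t_{i,j}$.

One might hope that another definition of the expectation values, such as the
one suggested by the left side of (\ref{moment}), would give the Moyal bracket
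exactly. No polynomial definition does.

\begin{theorem}\label{nogo}
Let $A\mapsto\phi_A$ be a linear map from $\C[y,z]$ to $\cO$, or to the
functions on a finite-dimensional Poisson manifold. If
$\{\phi_A,\phi_B\}=\phi_{\{A,B\}_{\rm M}}$ for all $A$ and $B$, then $\phi=0$.
\end{theorem}

The finite-dimensional statement resembles Groenewold's obstruction \cite{gro}
with the two brackets exchanged. It may be known, but we have no reference.

So the pure Moyal bracket admits no finite-dimensional phase space, whereas
(\ref{bracket}) admits the spaces $\cC_N$. It admits no others. By the rank at
$W$ we mean the rank of the infinite matrix $\{T_{ij},T_{kl}\}(W)$.

\begin{theorem}\label{rank}
The bracket (\ref{bracket}) has finite rank at $W\in\cP$ if and only if $W$
comes from a point of some $\cC_N$. In that case $N=H_0(W)$ and the rank is
$2N$.
\end{theorem}

No convergence is assumed here. Finite rank forces the formal series $W$ to be
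rational and the Casimir function $H_0$ to be a nonnegative integer. Both
theorems are proved in Appendix C.

\section{Lattice version and the Poisson structure of the soliton system}

Section 4 of \cite{kem} seeks a soliton system whose Poisson bracket realizes
the sine algebra on $\Z^2$. The functionals proposed there,
$q^{-n}\int x^mu\,dx$, are proportional to one another for fixed $m$, so they
cannot be independent generators. We use instead the trigonometric
Ruijsenaars--Schneider system, the particle system associated with soliton
solutions \cite{rs}.

Fix $q^{1/2}\ne0$ and put $[k]=q^{k/2}-q^{-k/2}$. Regard $U,V\in GL_N$ as
holonomies along the cycles $(1,0)$ and $(0,1)$ of a once-punctured torus.
For a primitive $\ve\in\Z^2$, let $M_{\ve}$ be the value of a word in $U,V$ that
has homology class $\ve$ and belongs to a basis of the free group. Such a word
is unique up to conjugation \cite{nie}. Define
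\begin{equation}
\chi_q(k\ve)=\frac{[k]}k\tr M_{\ve}^{\,k}\qquad(k\ge1).
\end{equation}
Conjugation invariant functions of $(U,V)$ carry the Goldman Poisson bracket
\cite{gol,fr}. We use two of its properties.
\begin{itemize}
\item[(G1)] It is invariant under $(U,V)\mapsto(UV,V)$ and
$(U,V)\mapsto(U,VU)$. These maps act on homology as generators of $SL_2(\Z)$.
\item[(G2)] The operator $\{\,\cdot\,,\tr V^l\}$ is the derivative along
$\dot U=lUV^l$, $\dot V=0$.
\end{itemize}
The Ruijsenaars--Schneider phase space is the locus, modulo conjugation,
\begin{equation}
\operatorname{rank}\,(q^{1/2}UV-q^{-1/2}VU)=1
\label{rs}
\end{equation}
\cite{fr,obl}. It is preserved by the maps in (G1) and the flows in (G2).

\begin{theorem}\label{lattice}
Let $\va,\vb\in\Z^2$ with $\va\times\vb>0$. On the locus (\ref{rs}), for every
$N$,
\begin{equation}
\{\chi_q(\va),\chi_q(\vb)\}=\sum_{n\ge1}\ \sum_{\vf_1,\dots,\vf_n}
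\frac{(-1)^{n-1}}{m_1!\,m_2!\cdots}
\prod_{j=1}^n[\vr_{j-1}\times\vr_j]\,\chi_q(\vf_j).
\label{qbracket}
\end{equation}
The sum is finite. It runs over lattice vectors in the open cone spanned by
$\va$ and $\vb$ such that $\sum_j\vf_j=\va+\vb$ and
$\vf_j\times\vf_{j+1}\le0$. Here $\vr_j=-\vb+\vf_1+\dots+\vf_j$, and the $m_i$
are the lengths of the maximal runs of parallel vectors.

Extend (\ref{qbracket}) by antisymmetry, and by zero for $\va\times\vb=0$. It
then defines a Poisson bracket on the polynomial ring in independent symbols
$\chi_q(\va)$, $\va\ne0$.
\end{theorem}

The term $n=1$ is the sine algebra, $[\va\times\vb]\,\chi_q(\va+\vb)$. A
triangle with one interior point gives, for example,
\begin{equation}
\{\chi_q(1,-1),\chi_q(1,2)\}=[3]\,\chi_q(2,1)-[1]^2\chi_q(1,1)\chi_q(1,0).
\end{equation}
For $N=1$ this is the identity $3[1]^2=[3][1]-[1]^4$.

The functions on (\ref{rs}) are quantized by the spherical double affine Hecke
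algebra \cite{obl}, a quotient of the elliptic Hall algebra \cite{sv}. Burban
and Schiffmann's straightening procedure shows that a general commutator there
is a combination of convex paths in the triangle \cite{bs}.
Theorem~\ref{lattice} supplies the coefficients in the Poisson limit.

The proof, in Appendix D, factorizes a $q$-difference dressing operator
according to slopes. Products of this kind are familiar from wall-crossing
\cite{kso} and from Negu\c t's factorization of the quantum toroidal $R$-matrix
\cite{neg}. It may be possible to obtain (\ref{qbracket}) as a limit from the
latter. Our argument is independent of it.

\section{Summary and Discussion}

We have made Kemmoku's equation (\ref{kem}) part of a Poisson structure and
computed that structure completely. The Moyal bracket is its linearization at
the vacuum $W=1$. The remaining terms come from iterating the same difference
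vector fields along convex polygons. They cannot be removed, and with them the
bracket singles out the Calogero--Moser spaces. Replacing polygons by lattice
polygons gives the Ruijsenaars--Schneider bracket.

The results have the following limits. The space $\cP$ consists of solutions
expanded in powers of $x^{-1}$, so it does not contain periodic or soliton
solutions of the differential KP hierarchy. We had to modify the expectation
value of \cite{kem}, which vanishes on $\cP$ for polynomial observables.
Observables with negative powers of the spectral parameter are not treated in
Section 3. The full lattice $\Z^2$ appears only in the $q$-difference system of
Section 4. Finally, both formulas are classical. An equally explicit expansion
of all quantum commutators in an ordered basis remains to be found.

\appendix

\section{States and dressing operators}

\noindent\emph{Proof of Lemma~\ref{coord}.}
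Regard $R$ as generated by $Y,Z,E$ with the rule $ZY\to YZ+h-hE$. The rule has
no overlaps. By the diamond lemma \cite{ber}, the words
\begin{equation}
m_0Em_1E\cdots Em_k,\qquad\text{each $m_l$ of the form }Y^iZ^j,
\label{basis}
\end{equation}
form a basis of $R$. A functional is a state exactly when its value on each
such word is $\prod_l\ev{m_l}$. So the numbers $\ev{Y^iZ^j}$ are arbitrary and
determine the state. Since $w_{ij}=-h(-1)^i\ev{Y^iZ^j}$, formula (\ref{W}) is a
bijection. Reordering shows that $T_{ij}-\ev{Y^iZ^j}$ is a polynomial in the
$\ev{Y^kZ^l}$ with $k+l\le i+j-2$. Hence the $T_{ij}$ are also free generators.

The derivation $\delta_r$ is locally nilpotent and kills $E$, so it defines a
flow on states. Put $\xi=x+Y$, $\pi=D-Z$ and
$\Phi_j=\ev{Z^j\xi^{-1}\pi^{-1}}$. From $[\pi,\xi]=hE$ we get
$\pi\xi^{-1}=\xi^{-1}\pi-h\xi^{-1}E\xi^{-1}$, and therefore
\[
D\Phi_j-\Phi_{j+1}=\ev{Z^j\xi^{-1}}\,W .
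\]
Write $\equiv$ for equality modulo operators $BW$ with $B$ differential. Then
$h\Phi_0\equiv1$, and by induction $h\Phi_j\equiv D^j$. By (\ref{E}),
\[
h\,\delta_r\xi=[Z^r,\xi]+h\sum_{i+j=r-1}Z^iEZ^j .
\]
It follows that
\begin{align*}
h\,\delta_rW&=-h\Phi_r+h\ev{\xi^{-1}Z^r\pi^{-1}}
+h^2\sum_{i+j=r-1}\ev{\xi^{-1}Z^i}\Phi_j\\
&\equiv-D^r+h\Bigl\langle\xi^{-1}\Bigl(Z^r\pi^{-1}
+\sum_{i+j=r-1}Z^iD^j\Bigr)\Bigr\rangle=-WD^r .
\end{align*}
So $h(\delta_rW)W^{-1}+L^r$ is differential. Its first term has negative order,
which gives (\ref{sato}).\hfill$\Box$

\medskip\noindent\emph{Proof of (\ref{moment}).}
The left side equals $\Tr(W^{-1}[x,W]\check A)$. Its part linear in the
$w_{ij}$ is $\Tr(W[\check A,x])=h\Tr(W\check B)$, where $B=\pa_zA$. We have
\[
\Tr\bigl(WD^j(-x)^i\bigr)=-h\ev{Y^iZ^j}.
\]
To first order a state factors through the Weyl algebra $R/(E)$. On that algebra
$Y\mapsto-x$, $Z\mapsto D$ is an anti-homomorphism preserving Weyl order. Hence
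$\Tr(W\check B)=-h\tilde B$ to first order. For $\check A=D^{r+1}$ the result
is exact, because $(W^{-1}-1)[x,W]$ has coefficients $O(x^{-2})$.\hfill$\Box$

\medskip\noindent\emph{Proof of Lemma~\ref{dense}.}
On $\cC_N$ we have $\ev f=\tr f-h^{-1}\tr(f[Z,Y])$. The last trace vanishes when
$f$ is a power of $a_1Y+a_2Z$, so $\tilde A=\tr\hat A$. Next,
\[
\tr(f[Z,Y]g)=h\tr(fg)-h\ev{gf}.
\]
By induction on length, the trace of a word differs from the trace of its
symmetrization by the restriction of an element of $\cO$. This proves
surjectivity.

For the last claim we use an elementary remark. Let
$\varphi_1,\dots,\varphi_m$ be distinct nonconstant Laurent monomials in two
variables. Their differentials are linearly independent over $\C$, so there are
$m$ points such that no nontrivial combination vanishes at all of them. Hence
the power sums $\sum_{k=1}^N\varphi_l(y_k,z_k)$ have generically independent
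differentials when $N\ge m$.

Now take $Y=\operatorname{diag}(cy_k)$, $Z_{kk}=cz_k$ and
$Z_{kl}=h/(cy_k-cy_l)$, with all entries of $v$ and $v^*$ equal to one. This is
a point of $\cC_N$, and $c^{-i-j}T_{ij}\to\sum_ky_k^iz_k^j$ as $c\to\infty$.
Give $T_{ij}$ the weight $i+j$. If $F\ne0$ vanishes on every $\cC_N$, its part
of top weight vanishes on these power sums. For large $N$ that part remains
nonzero after setting $T_{00}=N$, contrary to the remark.\hfill$\Box$

\section{The polygon formula}

We first prove (\ref{bracket}) on $\cC_N$. Put $P=a_1Y+a_2Z$ and
$Q=b_1Y+b_2Z$. Then
\[
[P,Q]=\kappa(1-E),\qquad \kappa=-h\,\va\times\vb,
\]
and Lemma~\ref{dense} gives
\begin{equation}
\{\chi(\va),\chi(\vb)\}=(\va\times\vb)\tr(e^Pe^Q).
\label{B1}
\end{equation}
For a real vector $u=(\alpha,\beta)$ write $X_u=\alpha P+\beta Q$ and
$\chi_u=\ev{e^{X_u}}$. Let $\wedge$ denote the determinant of real vectors, and
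put
\[
S(p_1,\dots,p_n)=\tfrac12\sum_{i<j}p_i\wedge p_j .
\]
All identities below are between formal power series in $\va$ and $\vb$.

\medskip\noindent\emph{Step 1: ordered exponentials.}
We claim that for $s,t>0$
\begin{align}
\ev{e^{sP}e^{tQ}}&=e^{\kappa st/2}\sum_{n\ge1}(-\kappa)^{n-1}
\int_{\nearrow}e^{-\kappa S}\prod_j\chi_{p_j},\label{up}\\
\ev{e^{tQ}e^{sP}}&=e^{-\kappa st/2}\sum_{n\ge1}\kappa^{n-1}
\int_{\searrow}e^{-\kappa S}\prod_j\chi_{p_j}.\label{down}
\end{align}
The integrals run over $p_1,\dots,p_n$ in the open positive quadrant with sum
$(s,t)$. The slopes increase in (\ref{up}) and decrease in (\ref{down}), and
the measure is $d^2p_1\cdots d^2p_{n-1}$.

Let $c=(s,t)$ and $u=(s,\lambda)$ with $0\le\lambda\le t$, and denote slopes by
$\sigma(\cdot)$. Define
\[
\Gamma_{\sigma(u)}(c)=e^{-\kappa\,u\wedge c/2}\,\ev{e^{X_u}e^{(t-\lambda)Q}}.
\]
Duhamel's formula and an integration by parts give
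\[
\pa_\lambda e^{X_u}=e^{X_u}Q-\int_0^1\theta\,
e^{\theta X_u}[X_u,Q]\,e^{(1-\theta)X_u}\,d\theta,
\qquad [X_u,Q]=s\kappa(1-E).
\]
In $\pa_\lambda\Gamma$, the term $e^{X_u}Q$ cancels the derivative of
$e^{(t-\lambda)Q}$. The $1$ in $1-E$ cancels the derivative of the prefactor.
The term containing $E$ splits by (\ref{state}). With $p=\theta u$, and using
$(u-p)\wedge(c-p)=u\wedge c-p\wedge c$, we obtain
\[
\pa_\lambda\Gamma_{\sigma(u)}(c)=\kappa\int_0^1\chi_p\,
e^{-\kappa\,p\wedge c/2}\,\Gamma_{\sigma(p)}(c-p)\;s\theta\,d\theta .
\]
Now $s\theta\,d\theta\,d\lambda=d^2p$, and $\Gamma=\chi_c$ at $\lambda=t$. Hence
\[
\Gamma_{\sigma_0}(c)=\chi_c-\kappa\int\chi_p\,e^{-\kappa\,p\wedge c/2}\,
\Gamma_{\sigma(p)}(c-p)\,d^2p,
\]
where $p$ has first coordinate in $(0,s)$ and $\sigma_0<\sigma(p)<\sigma(c-p)$.
Iteration from $\sigma_0=0$ gives (\ref{up}), since the remainder after $n$
steps is divisible by $\kappa^n$. Exchanging $P$ and $Q$ reverses the order of
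slopes and the signs of both $\kappa$ and $\wedge$. This gives (\ref{down}).

\medskip\noindent\emph{Step 2: the trace.}
Applying Duhamel's formula to $\tr(e^Q[e^P,Q])=0$ gives
\[
\kappa\tr(e^Pe^Q)=\kappa\int_0^1\ev{e^{sP}e^Qe^{(1-s)P}}\,ds .
\]
On the other hand,
\[
[e^P,e^Q]=\kappa\int_0^1\!\!\int_0^1
e^{sP}e^{tQ}(1-E)e^{(1-t)Q}e^{(1-s)P}\,ds\,dt .
\]
Evaluating the state on the second identity and using the first, we find
\begin{align}
\kappa\tr(e^Pe^Q)={}&\ev{e^Pe^Q}-\ev{e^Qe^P}\notag\\
&+\kappa\int_0^1\!\!\int_0^1
\ev{e^{sP}e^{tQ}}\,\ev{e^{(1-t)Q}e^{(1-s)P}}\,ds\,dt.
\label{B4}
\end{align}

\medskip\noindent\emph{Step 3: summation over orderings.}
Insert (\ref{up}) and (\ref{down}) into (\ref{B4}). Each term is a sequence of
$n$ vectors with sum $(1,1)$. The first $k$ have increasing slopes and sum
$(s,t)$, and the others have decreasing slopes. If $S'$ and $S''$ belong to the
two parts, the whole sequence has $S=S'+S''+(s-t)/2$. The weight of the term is
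therefore
\begin{equation}
(-1)^{k-1}\kappa^{n-1}\exp\kappa\bigl(s-\tfrac12-S\bigr).
\label{weight}
\end{equation}
This includes the first two terms of (\ref{B4}), as the cases $k=n$ and $k=0$.

Relabel the vectors as $f_j=(\alpha_j,\beta_j)$ in order of decreasing slope.
This preserves the measure, and ties have measure zero. A term is now a point
of $K_n$ together with arbitrary signs $\varepsilon_j$, where
$\varepsilon_j=+1$ means that $f_j$ lies in the first part. For $i<j$, the
vector $f_j$ precedes $f_i$ exactly when $\varepsilon_j=+1$. Thus
\[
S=\tfrac12\sum_j\varepsilon_j\,f_j\wedge(f_1+\dots+f_{j-1}),\qquad
s-\tfrac12=\tfrac12\sum_j\varepsilon_j\,f_j\wedge(0,1).
\]
With $\rho_j=(0,-1)+f_1+\dots+f_j$, these give
\[
\kappa\bigl(s-\tfrac12-S\bigr)
=\frac\kappa2\sum_j\varepsilon_j\,\rho_{j-1}\wedge\rho_j
=-\frac h2\sum_j\varepsilon_j\,\vr_{j-1}\times\vr_j .
\]
Also $(-1)^{k-1}=-\prod_j(-\varepsilon_j)$. So the sum of (\ref{weight}) over
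all signs factorizes, and equals
\[
-\kappa^{n-1}h^n\prod_{j=1}^n\omega(\vr_{j-1},\vr_j).
\]
Dividing (\ref{B4}) by $-h$ and using (\ref{B1}) proves (\ref{bracket}) on
$\cC_N$.

\medskip\noindent\emph{Step 4: proof of Theorem~\ref{main}.}
Each Taylor coefficient of the right side of (\ref{bracket}) is a polynomial in
the free generators $T_{ij}$. The formula thus defines a biderivation of $\cO$,
which is visibly $SL_2$-invariant. By Step 3 it restricts to the symplectic
bracket on each $\cC_N$. There $H_r=\tr Z^r$ generates the flow $\delta_r$. So
antisymmetry, the Jacobi identity and (\ref{kem}) hold on every $\cC_N$. By
Lemma~\ref{dense} they hold in $\cO$.

Suppose two invariant brackets satisfy (\ref{kem}). They agree on
$(\tilde A,\tilde B)$ for $B=z^r$, and by invariance for $B=(b_1y+b_2z)^r$.
These powers span $\C[y,z]$, so the brackets coincide.\hfill$\Box$

\section{Brackets of finite rank}

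\noindent\emph{Proof of Theorem~\ref{nogo}.}
By Theorem~\ref{main} and Lemma~\ref{dense} it suffices to treat a
finite-dimensional manifold. Fix a point, let $\phi(\va)$ be the formal series
obtained by evaluating $\phi_{e_{\va}}$ there, and suppose that $\phi(\va)\ne0$.

Call a series \emph{separable} if it is a finite sum of products
$f(\va)g(\vb)$. Separable series form a ring closed under differentiation.
Since the Poisson tensor has finite rank,
\[
G=\sinh\bigl(\tfrac h2\va\times\vb\bigr)\,\phi(\va+\vb)
\]
is separable. So is
\[
(\pa_{a_1}-\pa_{b_1})G
=\tfrac h2(a_2+b_2)\cosh\bigl(\tfrac h2\va\times\vb\bigr)\,\phi(\va+\vb).
\]
Hence both $G_\pm=(a_2+b_2)e^{\pm h\va\times\vb/2}\phi(\va+\vb)$ are separable
and nonzero.

The derivatives $\pa_{a_1}^kG_+$ span a finite-dimensional space over the
fraction field of $\C[[\va]]$. So $\sum_{k\le d}c_k(\va)\pa_{a_1}^kG_+=0$ for
some power series $c_k$ with $c_d\ne0$. Since $G_+=e^{h\va\times\vb}G_-$, this
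reads
\begin{equation}
\sum_{k\le d}c_k(\va)\,(\pa_{a_1}+hb_2)^kG_-=0.
\label{ode}
\end{equation}
The factors of $G_-$ depending on $\vb$ generate a torsion-free
$\C[b_2]$-module of finite type, which is therefore free. In a basis $g_i$ of it
write $G_-=\sum_ip_ig_i$ with $p_i\in\C[[\va]][b_2]$. Each $p_i$ satisfies
(\ref{ode}). But the operator in (\ref{ode}) raises the degree in $b_2$ by $d$
and multiplies the leading coefficient by $h^dc_d$. So all $p_i$ vanish, a
contradiction.\hfill$\Box$

\medskip\noindent\emph{Proof of Theorem~\ref{rank}.}
At a point of $\cC_N$ we have $H_0=N$. The rank is $2N$, because
$\cO\to\C[\cC_N]$ is a surjective Poisson map.

Conversely, let the rank at $W$ be finite. By (\ref{kem}) the KP vector fields
span a finite-dimensional space at $W$. Hence the subalgebra
\[
\mathcal A=\{f\in\C[z]:\ Wf(D)W^{-1}\text{ is differential}\}
\]
has finite codimension. It is infinite-dimensional and acts on the
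finite-dimensional space $\C[z]/\mathcal A$, so some $\theta\ne0$ acts as zero.
That is, $\theta\,\C[z]\subset\mathcal A$.

Write $W\theta(D)=\sum_ip_i(x)D^i$ and $W^{-1}=\sum_{j\le0}D^jq_j(x)$. The
coefficients lie in $\C[[x^{-1}]]$, and $q_j=\delta_{j0}+O(x^{-1})$. For every
$n\ge0$ the operator $W\theta(D)D^nW^{-1}$ is differential. The same then holds
with $W\theta(D)$ replaced by $(\operatorname{ad}D)^k(W\theta(D))$. Taking
residues gives
\[
\sum_{i+j=-n-1}p_i^{(k)}(x)\,q_j(x)=0\qquad(k,n\ge0).
\]
So the finite sum $\sum_{i+j=-n-1}p_i(x)q_j(x')$ vanishes on $x=x'$ together
with all its $x$-derivatives. Each homogeneous component is a Laurent polynomial
with the same property, and is therefore zero. The terms free of $x'$ give
$p_{-n-1}=0$. By (\ref{W}) this says that $\ev{Y^iZ^n\theta(Z)}=0$ for all $i$
and $n$. By (\ref{basis}) we get $\ev{R\,\theta(Z)}=0$. The rank is
$SL_2$-invariant, so also $\ev{R\,\eta(Y)}=0$ for some polynomial $\eta\ne0$.

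Let $\mathcal V$ be the quotient of $R$ by the left ideal $\{g:\ev{Rg}=0\}$.
Let $v$ be the class of $1$, and let $v^*$ be the functional induced by the
state. By (\ref{state}), $E$ acts on $\mathcal V$ as $vv^*$. Thus
\[
\mathcal V=\C[Y]\,\C[Z]\,v,\qquad\theta(Z)v=\eta(Y)v=0 .
\]
If $g(Y)u=0$, then (\ref{E}) gives
$g(Y)^2Zu=-[Z,g(Y)^2]u\in\C[Y]v$, so $\eta(Y)g(Y)^2$ kills $Zu$. Hence the
vectors killed by a nonzero polynomial in $Y$ form a submodule. It contains
$v$, so it is all of $\mathcal V$. Since $\C[Z]v$ is finite-dimensional, so is
$\mathcal V$. The quadruple $(Y,Z,v,v^*)$ is then a point of
$\cC_{\dim\mathcal V}$ that defines the given state.\hfill$\Box$

\section{The lattice formula}

We work with series $\sum c_{\vr}\,\hat e_{\vr}$ in which $r_1\ge0$ and $r_2$ is
bounded below, multiplied by the rule
$\hat e_{\vr}\,\hat e_{\vr\,'}=q^{\vr\times\vr\,'/2}\hat e_{\vr+\vr\,'}$. The
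$\hat e_{\vr}$ commute with numerical matrices. Write
$q^{1/2}UV-q^{-1/2}VU=vv^*$ and put
\[
\mathsf U=q^{1/2}U\hat e_{(1,0)},\qquad
\mathsf V=q^{-1/2}V\hat e_{(0,1)},\qquad
\beta=v^*\hat e_{(1,1)} .
\]
Then $[\mathsf U,\mathsf V]=v\beta$. The analogue of (\ref{W}) is
\[
\Omega=1+\beta\Psi,\qquad\Psi=(1-\mathsf U)^{-1}(1-\mathsf V)^{-1}v .
\]

\medskip\noindent\emph{Step 1: factorization.}
We claim that
\begin{equation}
\Omega=\prod_{\ve}\exp\sum_{k\ge1}\chi_q(k\ve)\,\hat e_{k\ve},
\label{fact}
\end{equation}
where $\ve$ runs over the primitive vectors of the open positive quadrant, with
slopes increasing from left to right.

A \emph{pair of type} $(\ve,\vf)$ will mean
$\sA=q^{1/2}A\hat e_{\ve}$ and $\sB=q^{-1/2}B\hat e_{\vf}$ with the following
properties. The matrices $A,B$ are the values of a basis of the free group.
Their classes $\ve,\vf$ lie in the closed positive quadrant, and
$\ve\times\vf=1$. Finally, $[\sA,\sB]=v\gamma\,\hat e_{\ve+\vf}$ for a numerical
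row $\gamma$. An example is $(\mathsf U,\mathsf V)$. Given such a pair,
$(\sA,\sB\sA)$ and $(\sA\sB,\sB)$ are pairs of types $(\ve,\ve+\vf)$ and
$(\ve+\vf,\vf)$, with commutators $[\sA,\sB]\sA$ and $[\sA,\sB]\sB$.

Put $\sa=1-\sA$, $\sbb=1-\sB$, $\scc=1-\sA\sB$ and $\scc'=1-\sB\sA$. From
$\scc=\sbb+\sa\sB$ and $\scc'=\sbb+\sB\sa$ we get
$\scc'\sa^{-1}\sbb=\sbb\sa^{-1}\scc$. With $C(g,g')=gg'g^{-1}g'^{-1}$, this is
equivalent to
\begin{equation}
C(\sa,\sbb)=C(\sa,\scc')\cdot\scc'\scc^{-1}\cdot C(\scc,\sbb).
\label{five}
\end{equation}
Each of the four matrices $G$ here has the form $1+v\cdot(\text{row})$, so
$Gv=vg$ for a unique series $g$. We call $g$ the eigenvalue of $G$. Eigenvalues
multiply in the same order as the matrices.

The eigenvalue of $C(\sa,\sbb)$ is
$1+\gamma\hat e_{\ve+\vf}\,\sa^{-1}\sbb^{-1}v$. For $(\mathsf U,\mathsf V)$ it
equals $\Omega$. The middle factor of (\ref{five}) has entries in the
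commutative ring $\C[[\hat e_{\ve+\vf}]]$, and its eigenvalue is its
determinant:
\[
\frac{\det(1-q^{-1/2}BA\,\hat e_{\ve+\vf})}{\det(1-q^{1/2}AB\,\hat e_{\ve+\vf})}
=\exp\sum_{k\ge1}\frac{[k]}k\tr(AB)^k\,\hat e_{k(\ve+\vf)} .
\]
Now apply (\ref{five}) repeatedly to the outer factors. The vectors $\ve+\vf$
run through the Stern--Brocot tree, which lists each primitive vector of the
open quadrant once, in order of slope. After $m$ rounds the eigenvalues of the
remaining commutators differ from $1$ only in total degree greater than $m$.
This proves (\ref{fact}).

\medskip\noindent\emph{Step 2: the flows.}
Let $\vb=(0,l)$ with $l>0$, and let $\delta$ be the derivative along
$\delta U=[l]UV^l$, $\delta V=0$. By (G2),
$\delta=\{\,\cdot\,,\chi_q(\vb)\}$. Let $\mathcal D$ be the ring of series
supported in $r_2\le0$. We claim that
\begin{equation}
\delta\Omega=B\,\Omega-\Omega\,\hat e_{-\vb}\qquad\text{for some }B\in\mathcal D .
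\label{qsato}
\end{equation}
This is the $q$-difference form of (\ref{sato}).

From now on $\sa=1-\mathsf U$, $\sbb=1-\mathsf V$ and
$t=q^{-1/2}\hat e_{(0,1)}$. Along the flow we may take $\delta v=0$ and
$\delta\beta=[l]\beta V^l$. Then
\[
\delta\Omega=[l]\,\beta(1+\sa^{-1}\mathsf U)V^l\Psi=[l]\,\beta\sa^{-1}V^l\Psi .
\]
The relation $\sa\sbb\Psi=v\Omega$ gives
$V\Psi=t^{-1}\Psi-t^{-1}\sa^{-1}v\Omega$. So $V^l\Psi-t^{-l}\Psi$ has entries
in $t^{-1}\mathcal D\Omega$, and
\[
\delta\Omega\equiv[l]\,\beta\sa^{-1}t^{-l}\Psi\pmod{\mathcal D\Omega}.
\]
We have $t^{-l}\mathsf U=q^l\mathsf Ut^{-l}$ and $t^{-l}\beta=q^l\beta t^{-l}$.
The first relation implies
\[
(1-q^l)\,\sa^{-1}t^{-l}\sa^{-1}=\sa^{-1}t^{-l}-q^lt^{-l}\sa^{-1}.
\]
Multiplying by $\beta$ on the left and by $\sbb^{-1}v$ on the right yields
\[
(1-q^l)\,\beta\sa^{-1}t^{-l}\Psi=\Omega t^{-l}-t^{-l}\Omega .
\]
Since $1-q^l=-q^{l/2}[l]$ and $t^{-l}=q^{l/2}\hat e_{-\vb}$, equation
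(\ref{qsato}) follows.

\medskip\noindent\emph{Step 3: proof of (\ref{qbracket}).}
By (G1) we may assume that $\vb=(0,l)$ with $l>0$. Then $a_1>0$, and after a
shear fixing $\vb$ also $a_2>0$. Split (\ref{fact}) as
$\Omega=\Omega_-\Omega_0\Omega_+$ according to the sign of $\va\times\ve$.
Multiply (\ref{qsato}) by $(\Omega_-\Omega_0)^{-1}$ on the left and by
$\Omega_+^{-1}$ on the right:
\begin{multline*}
\Omega_0^{-1}\Omega_-^{-1}(\delta\Omega_-)\Omega_0+\delta\ln\Omega_0
+(\delta\Omega_+)\Omega_+^{-1}\\
=(\Omega_-\Omega_0)^{-1}B\,\Omega_-\Omega_0
-\Omega_+\hat e_{-\vb}\,\Omega_+^{-1}.
\end{multline*}
Apart from a constant, the first term on each side is supported in
$\va\times\vr<0$. The third term on the left is supported in $\va\times\vr>0$.
Comparing coefficients of $\hat e_{\va}$, we see that $\delta\chi_q(\va)$ is the
coefficient of $\hat e_{\va}$ in $-\Omega_+\hat e_{-\vb}\,\Omega_+^{-1}$.

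Conjugation by $\Omega_+$ is a product of exponentials of adjoint actions over
the open cone spanned by $\va$ and $\vb$, with the steepest slope acting first.
Expanding these exponentials and using
\[
[\hat e_{\vf},\hat e_{\vr}]=-[\vr\times(\vr+\vf)]\,\hat e_{\vr+\vf}
\]
gives (\ref{qbracket}). For $\va\times\vb=0$ the bracket vanishes by (G1) and
(G2).

\medskip\noindent\emph{Step 4: the Jacobi identity.}
The Jacobi expression of three symbols is a polynomial $J$ in finitely many
$\chi_q$, with coefficients in $\mathbb Q[q^{\pm1/2}]$. The flows of the
$\chi_q$ preserve the locus (\ref{rs}). So the Jacobi identity of the Goldman
bracket shows that $J$ vanishes on that locus. For $q\ne1$ the locus contains
\[
U=\operatorname{diag}(y_k),\qquad
V_{km}=\frac{[1]\,y_mz_m}{q^{1/2}y_k-q^{-1/2}y_m}
\]
for generic $y_k,z_k$. As $q\to1$, $V$ tends to $\operatorname{diag}(z_k)$, and
the traces tend to power sums of Laurent monomials. By the remark in Appendix A,
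the $\chi_q$ occurring in $J$ are algebraically independent for large $N$ and
all real $q>1$ close to $1$. The coefficients of $J$ therefore vanish for
infinitely many $q$, and hence identically.\hfill$\Box$

\end{document}
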